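\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\CT{\mathop{\mathrm{CT}}}
\def\tr{\mathop{\mathrm{tr}}\nolimits}
\def\ad{\mathop{\mathrm{ad}}\nolimits}
\def\CC{\mathbb{C}}
\def\fa{\mathfrak{a}}\def\fb{\mathfrak{b}}\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}\def\fj{\mathfrak{j}}\def\fl{\mathfrak{l}}
\def\fn{\mathfrak{n}}\def\fp{\mathfrak{p}}\def\fq{\mathfrak{q}}
\def\ft{\mathfrak{t}}\def\fu{\mathfrak{u}}\def\fv{\mathfrak{v}}
\def\fL{\mathfrak{L}}\def\gl{\mathfrak{gl}}
\begin{document}

\title{A Strong Form of the Forrester Constant Term Identity,\\ and the Cohomology of Centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Lie algebra cohomology of the centralizer of any power of a regular nilpotent $N\times N$ matrix is an exterior algebra on $N$ generators. Its Euler characteristic is Forrester's constant term, just as that of $\gl_n[z]/z^k$ is Dyson's. More generally, we attach truncated parahoric Lie algebras to every Ferrers board in the $n\times n$ square and determine their cohomology rings completely.
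\end{abstract}

\section{Introduction}

The equal parameter case of Dyson's conjecture \cite{dyson} says that the constant term of $\prod_{1\le i\ne j\le n}(1-x_i/x_j)^k$ is $(nk)!/k!^n$. In 1995, Forrester \cite{forrester} found that a product formula survives when the exponent is raised by one within a group of variables:

\begin{theorem}\label{t-forrester}
Let $n=n_0+n_1$ and $\mu_l=\max(0,l-n_0)$. Then
\begin{equation}\label{e-forrester}
\CT_x\prod_{1\le i\ne j\le n}\Big(1-\frac{x_i}{x_j}\Big)^{k}\prod_{n_0<i\ne j\le n}\Big(1-\frac{x_i}{x_j}\Big)
=n_1!\prod_{l=0}^{n-1}\frac{(kl+\mu_l+k)!}{(kl+\mu_l)!\,k!}.
\end{equation}
\end{theorem}

He conjectured an extension that includes the two further parameters $a,b$ of the Morris identity. Gessel, Lv, Xin, and Zhou \cite{glxz} obtained several cases of it by a method that also covers the Dyson, Morris, and Aomoto identities. K\'arolyi, Nagy, Petrov, and Volkov \cite{knpv} proved it in full, together with the $q$-analog proposed by Baker and Forrester \cite{bf}. Zhou \cite{zhou} settled the version with any number of groups of variables.

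The equal parameter Dyson identity has a much stronger form. The cohomology of a graded Lie algebra carries a second grading, which we call \emph{weight}, and the identity records only the Euler characteristic in the following theorem.

\begin{theorem}\label{t-hanlon}
The ring $H^*(\gl_n[z]/z^k)$ is an exterior algebra. For $0\le l\le n-1$ it has $k$ generators of degree $2l+1$, with weights $0$ and $kl+1,\dots,kl+k-1$.
\end{theorem}

This is the case $\gl_n$ of the strong Macdonald conjecture, due to Hanlon \cite{hanlon86,hanlon90}. Fishel, Grojnowski, and Teleman \cite{fgt} proved the conjecture for all reductive Lie algebras.

We show that Forrester's identity has a strong form too. The algebra $\gl_n[z]/z^k$ is the centralizer of a nilpotent matrix with $n$ Jordan blocks of size $k$, and Forrester's product appears when $n_1$ of the blocks are lengthened by one. The resulting matrices are exactly the powers of regular nilpotent matrices. We grade the centralizer $\fg_e$ by viewing it as the endomorphism algebra of $(\CC[z]/z^k)^{n_0}\oplus(\CC[z]/z^{k+1})^{n_1}$.

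\begin{theorem}\label{t-cent}
Let $e\in\gl_N$ be nilpotent, with $n_0$ Jordan blocks of size $k\ge1$ and $n_1$ of size $k+1$. Put $n=n_0+n_1$, and let $\sigma_l$ be the total size of the $l$ smallest blocks. Then $H^*(\fg_e)$ is an exterior algebra on the following $N$ generators:
\begin{itemize}
\item[1.] generators of weight $0$ and degrees $1,3,\dots,2n_0-1$ and $1,3,\dots,2n_1-1$;
\item[2.] one generator of degree $2l+1$ and weight $w$ for each $0\le l\le n-1$ and each integer $w$ with $\sigma_l<w<\sigma_{l+1}$.
\end{itemize}
\end{theorem}

Theorem \ref{t-cent} is a special case of our main result, which needs some notation. Let $M$ be the algebra of complex $n\times n$ matrices. A \emph{staircase} is a subspace $\fh\subseteq M$ spanned by matrix units, such that $E_{ij}\in\fh$ implies $E_{i'j'}\in\fh$ for all $i'\le i$ and $j'\ge j$. The positions outside $\fh$ form an arbitrary Ferrers board in the lower left corner of the square. Let $\fq$ be any algebra of block upper triangular matrices with $\fq\fh\fq\subseteq\fh$, and let $\fl$ be its block diagonal part. The algebra of upper triangular matrices is always allowed. For $k\ge1$ define
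\begin{equation}\label{e-g}
\fp=\fq+zM[z],\qquad \fj=\fh+zM[z],\qquad \fg(\fq,\fh)=\fp/z^k\fj.
\end{equation}
Thus we divide the parahoric algebra $\fp$ by an arbitrary associative ideal lying between $z^{k+1}M[z]$ and $z^kM[z]$.

Two statistics of $\fh$ enter the answer. First, let $\pi_1\ge\pi_2\ge\cdots$ be the Jordan block sizes of a generic strictly upper triangular matrix in $\fh$, and put
\[
(\mu_0,\mu_1,\dots,\mu_{n-1})=(\underbrace{0,\dots,0}_{\pi_1},\underbrace{1,\dots,1}_{\pi_2},\dots).
\]
Second, divide the set of $i$ with $E_{ii}\in\fh$ into intervals $I_1,\dots,I_r$, by putting $i$ and $i+1$ in the same interval exactly when $E_{i+1,i}\in\fh$. Let $m_a=|I_a|$ and $m=m_1+\cdots+m_r$. Let $R$ be the cohomology ring of the flag manifold $U(m)/U(m_1)\times\cdots\times U(m_r)$, with its part of degree $2d$ placed in weight $kd$. If $r\le1$ then $R=\CC$.

\begin{theorem}\label{t-main}
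For every staircase $\fh$, every $\fq$ as above, and every $k\ge1$, there is an isomorphism of bigraded algebras
\[
H^*(\fg(\fq,\fh))\cong H^*(\fl)\otimes R\otimes\Lambda .
\]
Here $H^*(\fl)$ has weight $0$, and $\Lambda$ is an exterior algebra with one generator of degree $2l+1$ and weight $kl+\mu_l+j$ for each pair $(l,j)$ with
\[
0\le l\le n-1,\qquad 1\le j\le k,\qquad j\ne k\ \text{ if }\ l<m.
\]
\end{theorem}

The cases $\fq=M$ are Theorem \ref{t-hanlon}. Slofstra \cite{slofstra}, who works in all twisted loop algebras, proved the case $\fh=\fq$. He also proved the case in which $\fq$ is upper triangular and $\fh$ is its nilradical, building on Frenkel and Teleman \cite{ft}. He notes that he can treat the nilradical only for an Iwahori algebra. Theorem \ref{t-main} includes the nilradical of every parahoric of type $A$, and the Lie algebras for all the Baker--Forrester products with $a=b=0$. It does not lift the identities with nonzero $a$ and $b$, or Dyson's identity with arbitrary unequal parameters.

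The plan of the proof comes from \cite{fgt}. One replaces $\fg(\fq,\fh)$ by a resolution, following Feigin, computes harmonic cochains for a suitable metric, and identifies them by restricting to a slice. We use Slofstra's choice of metric. The usual slice through a constant regular nilpotent matrix is not available, since in general $\fh$ contains no such matrix. We replace it by a companion form built on a path that winds several times through the blocks. This proves the theorem when $\fh$ is a union of blocks. A vanishing lemma and a theorem of Fenn and Sommers \cite{fs} then give the general case.

\section{Harmonic cochains, orders of vanishing, and a slice}\label{s2}

This section prepares the proof for unions of blocks. Proposition \ref{p-harm} turns a cohomology ring into a ring of invariants. Lemma \ref{l-order} controls the obvious invariants, Lemma \ref{l-slice} constructs the slice, and Proposition \ref{p-free} shows that there are no other invariants.

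Write $\fq=\fl\oplus\fu$, where $\fu$ is strictly block upper triangular. In Sections \ref{s2} and \ref{s3} we assume that
\begin{equation}\label{e-block}
\fh \text{ is the sum of $\fu$ and some of the diagonal blocks of $\fl$.}
\end{equation}
We call these diagonal blocks \emph{full} and the others \emph{empty}. The full blocks are $I_1,\dots,I_r$. In this section $n_1,n_2,\dots$ denote the sizes of the empty blocks.

A generic element of the nilradical of a parabolic has Jordan type conjugate to the partition formed by the block sizes (see \cite{fs}). Hence
\begin{equation}\label{e-pi}
\pi_1+\cdots+\pi_d=m+\sum_c\min(n_c,d)\quad(d\ge1),\qquad
\sum_{l=0}^{n-1}(2\mu_l+1)=m+\sum_c n_c^2 .
\end{equation}
In particular $\mu_l=0$ for $l<m$.

Let $\fL=M[z,z^{-1}]$. Suppose there are $p$ blocks, and let $b(i)$ be the number of the block containing $i$. The \emph{height} of the basis element $z^tE_{ij}$ is $pt+b(j)-b(i)$. Then $\fp$, $\fl$, and $\fn:=\fu+zM[z]$ are spanned by the basis elements of height $\ge0$, $=0$, and $>0$, respectively. We have $\fn\subseteq\fj\subseteq\fp$.

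\subsection{A Laplacian identity}

Make the $z^tE_{ij}$ orthonormal for a form $\langle\,,\rangle$, and put $(z^tE_{ij})^\top=z^{-t}E_{ji}$. The adjoint of $\ad x$ is then $\ad x^\top$ for real $x$. Let $e_a$ run over the basis of $\fn$, let $h_a$ be the height of $e_a$, and put $f_a=e_a^\top$ and $[e_a,e_b]=\sum_cN_{ab}^ce_c$. Let $e_\alpha$ run over the basis of $\fj$. The letter $v$ denotes a basis element of $\fL$ outside $\fj$.

Let $\mathcal E$ be the free graded commutative algebra on odd generators $\psi_a$ and even generators $\varphi_\alpha$. Write $\iota_a$ and $\partial_\alpha$ for the corresponding partial derivatives, and put
\[
\xi=\sum_a\psi_ae_a,\qquad \phi=\sum_\alpha\varphi_\alpha e_\alpha .
\]
We specify derivations of $\mathcal E$ by their action on the coefficients of $\xi$ and $\phi$. Let $P_\fn$ and $P_\fj$ be the orthogonal projections. Define an odd derivation $d$, and even derivations $L_x$ for $x\in\fL$, by
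\[
d\xi=-\tfrac12[\xi,\xi],\quad d\phi=-[\xi,\phi],\qquad
L_x\xi=-P_\fn[x,\xi],\quad L_x\phi=-P_\fj[x,\phi].
\]
The $L_x$ with $x\in\fp$ give the natural action of $\fp$. The invariants $C=\mathcal E^{\fl}$, with differential $d$, form the relative cochain complex of $(\fp,\fl)$ with coefficients in the polynomial functions on $\fj$.

A generator $\psi$ dual to $z^tE_{ij}$ is given weight $t$, and a generator $\varphi$ dual to it is given weight $t+k$. The weight spaces of $\mathcal E$ are finite dimensional and are preserved by $d$.

Give $\mathcal E$ the inner product in which $\psi_a$ and $\varphi_\alpha$ are adjoint to $\iota_a$ and $\partial_\alpha$. We denote adjoints for it by $\dagger$, so that $L_{e_a}^\dagger=L_{f_a}$. Let $T$ be the automorphism of $\mathcal E$ with $T\psi_a=h_a\psi_a$ and $T\varphi_\alpha=\varphi_\alpha$. We will use the modified inner product $\langle T^{-1}\omega,\omega'\rangle$, for which the adjoint of an operator $X$ is $X^*=TX^\dagger T^{-1}$. Since $T$ commutes with $\fl$, the operator $d^*$ preserves $C$. Finally, put
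\[
\gamma^v_{a\alpha}=\langle[e_a,v],e_\alpha\rangle,\qquad
\delta_v=\sum_{a,\alpha}\gamma^v_{a\alpha}\varphi_\alpha\iota_a,\qquad
\nabla_a=TL_{e_a}T^{-1},\qquad \Theta_v=T\delta_vT^{-1}.
\]
Each sum of operators below has only finitely many nonzero terms on a given cochain.

\begin{lem}\label{l-lap}
On $C$ we have
\[
dd^*+d^*d=\sum_ah_a^{-1}\nabla_a^*\nabla_a+\sum_v\Theta_v^*\Theta_v .
\]
\end{lem}

\begin{proof}
We have $\nabla_a\psi_c=-\sum_bN_{ab}^c(h_b/h_c)\psi_b$, and $h_a+h_b=h_c$ whenever $N_{ab}^c\neq0$. Comparing on generators gives
\[
d=\sum_a\psi_a\nabla_a,\qquad
L_{e_a}-\nabla_a=-\sum_{b,c}N_{ab}^c\frac{h_a}{h_c}\psi_b\iota_c,\qquad
d\iota_a+\iota_ad=L_{e_a}.
\]
Since $\nabla_a^*=L_{f_a}$ and $\psi_a^*=\iota_a/h_a$, we get $d^*=\sum_ah_a^{-1}L_{f_a}\iota_a$, and so
\[
dd^*+d^*d=\sum_ah_a^{-1}\big(L_{f_a}L_{e_a}+[d,L_{f_a}]\,\iota_a\big).
\]
Substitute for $L_{e_a}$, and move $L_{f_a}$ past $\psi_b$ using $L_{f_a}(\psi_b)=-\sum_cN_{ab}^c\psi_c$. This yields
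\begin{equation}\label{e-lap1}
dd^*+d^*d-\sum_ah_a^{-1}\nabla_a^*\nabla_a
=\sum_ch_c^{-1}\Omega_c\iota_c+\sum_{b,c}h_c^{-1}K'_{bc}\psi_b\iota_c,
\end{equation}
where
\[
\Omega_c=[d,L_{f_c}]-\sum_{a,b}N_{ab}^c\psi_bL_{f_a},\qquad
K'_{bc}=\sum_{a,a'}N^b_{aa'}N^c_{aa'}=\sum_a\langle P_\fn[e_b,f_a],[e_c,f_a]\rangle .
\]

The operator $\Omega_c$ is an odd derivation, so we can compute it on $\xi$ and $\phi$. Write $f=f_c$, and split $\zeta=[\xi,f]$ as $\zeta_++\zeta_0+\zeta_-$ according to the sign of the height. Then $L_f\xi=\zeta_+$ and $\zeta_-=\sum_{a,b}N_{ab}^c\psi_bf_a$. By the Jacobi identity,
\begin{align*}
\Omega_c\xi&=-P_\fn[\xi,\zeta]+[\xi,\zeta_+]+P_\fn[\xi,\zeta_-]=-[\zeta_0,\xi],\\
\Omega_c\phi&=P_\fj[f,[\xi,\phi]]+[\zeta_+,\phi]-[\xi,P_\fj[f,\phi]]+P_\fj[\zeta_-,\phi]\\
&=-[\zeta_0,\phi]+P_\fj\big[\xi,(1-P_\fj)[f,\phi]\big].
\end{align*}
In other words,
\begin{equation}\label{e-omega}
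\Omega_c=\sum_{b:\,h_b=h_c}\psi_bL_{[e_b,f_c]}
+\sum_{v,b,\alpha,\alpha'}\gamma^v_{b\alpha'}\gamma^v_{c\alpha}\,\psi_b\varphi_\alpha\partial_{\alpha'}.
\end{equation}

If $x\in\fl$ and $\omega\in C$, then $L_x\iota_c\omega=\iota_{[x,e_c]}\omega$. So on $C$ the first sum in \eqref{e-omega} contributes $\sum_{b,c}h_c^{-1}K''_{bc}\psi_b\iota_c$ to \eqref{e-lap1}, where
\[
K''_{bc}=\sum_{a:\,h_a=h_b}\langle[e_b,f_a],[e_c,f_a]\rangle .
\]
Next, $\Theta_v=\sum h_c^{-1}\gamma^v_{c\alpha}\varphi_\alpha\iota_c$ and $\Theta_v^*=\sum\gamma^v_{b\alpha'}\psi_b\partial_{\alpha'}$. So the second sum contributes
\[
\sum_v\Theta_v^*\Theta_v-\sum_{b,c}h_c^{-1}\Gamma_{bc}(\fj)\psi_b\iota_c,
\qquad
\Gamma_{bc}(\fj)=\sum_{v\notin\fj}\langle P_\fj[e_b,v],[e_c,v]\rangle .
\]

It remains to show that $K'_{bc}+K''_{bc}=\Gamma_{bc}(\fj)$. All three numbers vanish unless $h_b=h_c$, and in that case $K'_{bc}+K''_{bc}=\Gamma_{bc}(\fp)$ by inspection. Let $\fl_1$ be the sum of the empty blocks. Passing from $\fp$ to $\fj$ adds the terms with $v\in\fl_1$ and removes the $\fl_1$-components of $[e_b,v]$. Therefore
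\[
\Gamma_{bc}(\fj)-\Gamma_{bc}(\fp)
=\sum_{v\in\fl_1}\big\langle[f_c,[e_b,v]]-[e_b,[f_c,v]],v\big\rangle .
\]
This is the trace of $\ad[f_c,e_b]$ on $\fl_1$. It is zero, because $[f_c,e_b]\in\fl$ and $\fl_1$ is a sum of full matrix algebras.
\end{proof}

The invariant form $(x,y)=\CT_z\tr(xy)$ identifies $\psi_a$ with the class of $f_a$ in $\fL/\fp$, compatibly with the action of $\fp$. So we may regard elements of $\mathcal E$ as polynomial maps from $\fj$ to the exterior algebra $\bigwedge(\fL/\fp)$. For $\phi\in\fj$ let
\[
V_\phi=\{x\in\fL/\fp:[x,\phi]\in\fj\}.
\]
Let $\mathcal V$ be the algebra of $\fp$-invariant $\omega\in\mathcal E$ such that $\omega(\phi)\in\bigwedge V_\phi$ for all $\phi$.

\begin{prop}\label{p-harm}
The algebra $T\mathcal V$ consists of cocycles and maps isomorphically onto $H^*(C,d)$.
\end{prop}

\begin{proof}
Each cohomology class contains exactly one cochain killed by $dd^*+d^*d$. By Lemma \ref{l-lap}, these cochains are the $T\omega$ with $\omega\in C$ and $L_{e_a}\omega=\delta_v\omega=0$ for all $a$ and $v$. The first condition says that $\omega$ is $\fp$-invariant. At the point $\phi$, the operator $\delta_v$ is contraction with the linear form $x\mapsto\langle[x,\phi],v\rangle$. The common kernel of these forms is $V_\phi$, so the second condition says that $\omega(\phi)\in\bigwedge V_\phi$.
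\end{proof}

\subsection{Orders of vanishing}

For $\phi\in\fj$ write
\[
\det(w-\phi)=\sum_{l=0}^nc_l\,w^{n-l},\qquad
\mathop{\mathrm{adj}}(w-\phi)=\sum_{l=0}^{n-1}B_l\,w^{n-1-l},\qquad
c_l=\sum_jc_{l,j}z^j .
\]
Then $B_l=\phi^l+c_1\phi^{l-1}+\cdots+c_l$, and the derivative of $c_{l+1}$ in the direction $X$ is $-\tr(B_lX)$. Let $Q_a(w)$ be the characteristic polynomial of the diagonal block $I_a$ of the matrix $\phi|_{z=0}$. Let $y_1,\dots,y_m$ be the nonleading coefficients of $Q_1,\dots,Q_r$. Then
\begin{equation}\label{e-Q}
\sum_lc_{l,0}\,w^{n-l}=w^{n-m}Q_1(w)\cdots Q_r(w).
\end{equation}
When there are no full blocks, part 2 of the next lemma is known from the work of Baraglia and Kamgarpour \cite{bk} on the parabolic Hitchin map.

\begin{lem}\label{l-order}
Let $\phi\in\fj$ and $0\le l\le n-1$.
\begin{itemize}
\item[1.] $B_l\in z^{\mu_l}\fp$.
\item[2.] If $l\ge m$, then $c_{l+1,j}=0$ for $j\le\mu_l$.
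\end{itemize}
\end{lem}

\begin{proof}
View a term $z^tE_{ij}$ of $\phi$ as a step from $i$ to $j$ whose length is its height. Lengths are nonnegative, and a step starting in an empty block has positive length. The length of a walk between two indices of the same block is a multiple of $p$. So a cycle of length $pt$ visits a given empty block at most $t$ times, and a path of length $H$ visits it at most $\lfloor H/p\rfloor+1$ times.

A term of $c_{l+1,j}$ comes from disjoint cycles of total length $pj$ that cover $l+1$ indices. Hence $l+1\le m+\sum_c\min(n_c,j)$. If $l\ge m$ this forces $j\ge1$, and then $l<\pi_1+\cdots+\pi_j$ by \eqref{e-pi}. This means that $\mu_l<j$.

A term of $B_l$ of height $H$ comes from one path and some cycles, all disjoint, that have total length $H$ and cover $l+1$ indices. The same count gives $\mu_l<\lfloor H/p\rfloor+1$. So $H\ge p\mu_l$, which is part 1.
\end{proof}

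Put $\eta_{l,j}=z^{-j}B_l \bmod\fp$. By Lemma \ref{l-order}, this is zero for $j\le\mu_l$. Since $B_l$ depends equivariantly on $\phi$ and commutes with $\phi$, the elements
\begin{equation}\label{e-gens}
y_1,\dots,y_m,\qquad c_{l+1,j},\quad \eta_{l,j}\qquad(0\le l\le n-1,\ \ j>\mu_l)
\end{equation}
all lie in $\mathcal V$.

\subsection{A slice}

We list the indices $1,\dots,n$ in laps. Lap $0$ goes through the blocks from first to last, taking all the indices of each full block and one index of each empty block. Each later lap goes through the blocks in the same order, taking one unused index from each empty block that still has one. Call the resulting list $i_0,\dots,i_{n-1}$. By \eqref{e-pi}, the index $i_l$ lies in lap $\mu_l$. Define
\[
F_{st}=z^{\mu_t-\mu_s}E_{i_si_t}\quad(0\le s,t\le n-1),\qquad
\phi_0=F_{01}+F_{12}+\cdots+F_{n-2,n-1}.
\]
The $F_{st}$ multiply like matrix units. We have $\phi_0\in\fj$, because a step within a lap lies in $\fh$ and a step between laps carries a factor $z$. We say that $z^jF_{st}$ has \emph{level} $j$ and \emph{order} $t-s$.

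Let $\Sigma_0\subseteq\fj$ be spanned by the following elements:
\begin{itemize}
\item the $z^jF_{l0}$ with $0\le l\le n-1$ and $j>\mu_l$;
\item the $m$ elements $F_{st}$ such that $i_t$ is the first index listed in a full block and $i_s$ lies in the same block.
\end{itemize}
All of them have order at most $0$. Our slice is $\Sigma=\phi_0+\Sigma_0$.

The elements $z^{-j}F_{0l}$ with $j>\mu_l$ do not lie in $M[z]$, so they form part of the natural basis of $\fL/\fp$. Let $U$ be their span, and let $\kappa:\fL/\fp\to U$ be the coordinate projection.

\begin{lem}\label{l-slice}\
\begin{itemize}
\item[1.] The functions $y_i$ and $c_{l+1,j}$ in \eqref{e-gens} freely generate the ring $\CC[\Sigma]$ of polynomial functions on $\Sigma$.
\item[2.] The restrictions of the $\kappa\eta_{l,j}$, $j>\mu_l$, form a basis of $\CC[\Sigma]\otimes U$ over $\CC[\Sigma]$.
\item[3.] $\fj=[\fp,\phi]+\Sigma_0$ for every $\phi\in\Sigma$.
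\end{itemize}
\end{lem}

\begin{proof}
Write $\phi\in\Sigma$ as $\phi'+\sum_{l,j}g_{l,j}z^jF_{l0}$, where $\phi'$ has level $0$ and the sum is over $j>\mu_l$. The full diagonal blocks of $\phi|_{z=0}$ are companion matrices, so the $m$ free entries of $\phi'$ are the $-y_i$. Expansion along column $0$ gives
\[
\det(w-\phi)=\det(w-\phi')-\sum_{l,j}g_{l,j}z^j\Delta_l(w).
\]
Here $\Delta_l$ is the characteristic polynomial of the part of $\phi'$ with indices greater than $l$, which is monic of degree $n-1-l$. Thus for $j>\mu_l$, the function $c_{l+1,j}$ is $-g_{l,j}$ plus a $\CC[y]$-linear combination of the $g_{l',j}$ with $l'<l$. This proves part 1.

On $\Sigma$, the matrix $B_l$ is $\phi_0^l$ plus terms of smaller order and nonnegative level. Hence $\kappa\eta_{l,j}$ is $z^{-j}F_{0l}$ plus a combination of the $z^{-j'}F_{0l'}$ with $l'<l$ and $j'\le j$. This proves part 2.

For part 3, first take $\phi=\phi_0$. The derivatives at $\phi_0$ of the invariant functions vanish on $[\fp,\phi_0]$. So $[\fp,\phi_0]\cap\Sigma_0=0$ by part 1.

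The map $\ad\phi_0$ preserves levels, and we count dimensions in levels at most $A$, for large $A$. The kernel of $\ad\phi_0$ on $\fL$ has basis $z^j\phi_0^l$. By Lemma \ref{l-order}, $z^j\phi_0^l\in\fp$ for $j\ge-\mu_l$. For smaller $j$ its term $z^jF_{0l}$ is not in $\fp$. So in levels at most $A$, the kernel on $\fp$ has dimension $\sum_l(A+1+\mu_l)$, while $\Sigma_0$ has dimension $m+\sum_l(A-\mu_l)$. The codimension of $[\fp,\phi_0]\oplus\Sigma_0$ in $\fp$ is therefore
\[
\sum_l(2\mu_l+1)-m=\sum_cn_c^2=\dim\fp/\fj ,
\]
by \eqref{e-pi}. This proves part 3 for $\phi_0$.

Now let $\phi\in\Sigma$, and let $X\in\fj$ be homogeneous of order $a$. Write $X=[x,\phi_0]+X_0$, where $x\in\fp$ has order $a-1$ and $X_0\in\Sigma_0$. Then $X-[x,\phi]-X_0$ lies in $\fj$ and has only terms of order less than $a$. Orders are bounded below, so part 3 follows by induction.
\end{proof}

\begin{prop}\label{p-free}
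The graded commutative algebra $\mathcal V$ is freely generated by the elements \eqref{e-gens}.
\end{prop}

\begin{proof}
We first show that an invariant $\omega\in\mathcal E$ that vanishes on $\Sigma$ is zero. Invariance says that the derivative of $\omega$ at $\phi$ in the direction $[x,\phi]$ is $x\cdot\omega(\phi)$, for $x\in\fp$. If $\omega\ne0$, let $\omega_0$ be the lowest nonzero homogeneous term of its Taylor expansion at $\phi_0$. Comparing lowest terms shows that $\omega_0$ is unchanged by translations in $[\fp,\phi_0]$. It also vanishes on $\Sigma_0$. So it is zero by part 3 of Lemma \ref{l-slice}, a contradiction.

Call $\phi\in\Sigma$ \emph{generic} if $Q_1,\dots,Q_r$ are pairwise coprime. Such points are dense in $\Sigma$. We claim that for generic $\phi$, the space $V_\phi$ is spanned by the $\eta_{l,j}(\phi)$.

Suppose that $x\in\fL$ and $[x,\phi]\in\fj$. After changing $x$ by an element of $\fp$, we may assume that $X=[x,\phi]$ lies in $\Sigma_0$. Every $c_{l+1}$ has derivative $-\tr(B_l[x,\phi])=0$ in the direction $X$. By \eqref{e-Q} and coprimality, every $Q_a$ has derivative zero as well. Part 1 of Lemma \ref{l-slice} now gives $X=0$, so $x$ commutes with $\phi$.

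In the basis $F_{st}$, row $0$ of $\phi^l$ has a $1$ in column $l$ and zeros after it. So $\phi$ has a cyclic vector over $\CC[z,z^{-1}]$, and $x$ is a $\CC[z,z^{-1}]$-linear combination of $B_0,\dots,B_{n-1}$. This proves the claim. By part 2 of Lemma \ref{l-slice}, $\kappa$ is then injective on $V_\phi$.

Restriction to $\Sigma$ followed by $\kappa$ is an algebra map from $\mathcal V$ to $\CC[\Sigma]\otimes\bigwedge U$. An element of its kernel vanishes at all generic points, hence on $\Sigma$, and hence is zero. By parts 1 and 2 of Lemma \ref{l-slice}, the images of the elements \eqref{e-gens} freely generate the target. The proposition follows.
\end{proof}

\section{The Baker--Forrester case}\label{s3}

For any staircase, $\fg=\fg(\fq,\fh)$ is the semidirect product of $\fl$ and the nilpotent ideal $\bar\fn=\fn/z^k\fj$, on which $\fl$ acts semisimply. By Hochschild and Serre \cite{hs},
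\[
H^*(\fg)\cong H^*(\fl)\otimes H^*(\fg,\fl),\qquad H^*(\fg,\fl)=H^*(\bar\fn)^\fl .
\]
So Theorem \ref{t-main} amounts to the statement that $H^*(\fg,\fl)\cong R\otimes\Lambda$.

\begin{proof}[Proof of Theorem \ref{t-main} under assumption \eqref{e-block}]
Give each $\psi_a$ degree $1$ and each $\varphi_\alpha$ degree $2$. Since $z^k\fj\subseteq\fn$, we can define an odd derivation $s$ of $\mathcal E$ by
\[
s\xi=z^k\phi,\qquad s\phi=0 .
\]
It preserves weights and commutes with $\fl$. Checking on generators gives $s^2=0$ and $ds+sd=0$. Thus $C$ is a double complex that is finite dimensional in each weight.

The complex $(\mathcal E,s)$ is a Koszul complex whose cohomology is $\bigwedge\bar\fn^*$. The subalgebra $(\bigwedge\bar\fn^*)^\fl$ of $C$ is the relative cochain complex of $(\fg,\fl)$. Its inclusion is an isomorphism on $s$-cohomology, so
\begin{equation}\label{e-res}
H^*(\fg,\fl)\cong H^*(C,d+s)
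\end{equation}
as bigraded algebras.

By Propositions \ref{p-harm} and \ref{p-free}, the algebra $\mathcal H=T\mathcal V$ is freely generated by the $y_i$, the $c_{l+1,j}$, and the elements
\[
\theta_{l,j}=T\eta_{l,j}=(z^{-j}B_l,J\xi),\qquad j>\mu_l.
\]
Here $J$ multiplies each basis element of $\fL$ by its height. The generator $\theta_{l,j}$ has degree $2l+1$ and weight $kl+j$.

The operator $J$ is $pz\,\partial/\partial z$ plus the bracket with a constant diagonal matrix. The bracket contributes nothing to $s\theta_{l,j}$, since $B_l$ commutes with $\phi$. We also have $\tr(B_l\phi)=-(l+1)c_{l+1}$ and $\tr(B_l\,\partial\phi/\partial z)=-\partial c_{l+1}/\partial z$. Therefore
\begin{equation}\label{e-s}
s\theta_{l,j}=\big(z^{-j}B_l,J(z^k\phi)\big)=-p\,(kl+j)\,c_{l+1,j-k}.
\end{equation}
So $\mathcal H$ is stable under $s$. Its inclusion in $C$ is an isomorphism on $d$-cohomology, and \eqref{e-res} becomes $H^*(\fg,\fl)\cong H^*(\mathcal H,s)$.

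The scalar in \eqref{e-s} is never zero. Hence $(\mathcal H,s)$ is the tensor product of three complexes.
\begin{itemize}
\item[1.] The first is generated by the pairs $\theta_{l,j+k}$ and $c_{l+1,j}$ with $j>\mu_l$. Its cohomology is $\CC$.
\item[2.] The second is generated by the $y_i$ and the $\theta_{l,k}$ with $l<m$. By \eqref{e-Q}, it is the Koszul complex over $\CC[y]$ of the nonleading coefficients of $Q_1\cdots Q_r$. These $m$ polynomials vanish together only at $y=0$, so they form a regular sequence. The quotient by them is Borel's presentation of $R$.
\item[3.] The third is generated by the remaining $\theta_{l,j}$, for which $\mu_l<j\le\mu_l+k$, with $j\neq k$ if $l<m$. Here $s=0$ by Lemma \ref{l-order}, and we obtain $\Lambda$.
\end{itemize}
Thus $H^*(\fg,\fl)\cong R\otimes\Lambda$.
\end{proof}

\section{Arbitrary Ferrers boards}

Let $\fb$ and $\ft$ be the upper triangular and the diagonal matrices, and put $\rho=(n-1,\dots,1,0)$. For $\chi\in\mathbb Z^n$, let $\CC_\chi$ be the one-dimensional module of $\fg(\fb,\fh)$ on which $\ft$ acts by $\chi$. We call an element of $\mathbb Z^n$ \emph{$\fq$-singular} if it has two equal coordinates within one block of $\fq$.

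\begin{lem}\label{l-vanish}
Let $\fh$ be any staircase with $\fq\fh\fq\subseteq\fh$.
\begin{itemize}
\item[1.] Restriction gives an isomorphism $H^*(\fg(\fq,\fh),\fl)\cong H^*(\fg(\fb,\fh),\ft)$.
\item[2.] Let $\fh'\subseteq\fh$ be another staircase. Suppose that $\rho+\gamma$ is $\fq$-singular whenever $\gamma$ is the sum of the roots of a nonempty set of matrix units in $\fh\setminus\fh'$. Then inflation gives an isomorphism $H^*(\fg(\fb,\fh),\ft)\cong H^*(\fg(\fb,\fh'),\ft)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\fv$ be the strictly upper triangular part of $\fl$. Then $\fg(\fb,\fh)=(\ft\oplus\fv)\ltimes\bar\fn$, where $\bar\fn$ is the nilpotent ideal of $\fg(\fq,\fh)$. There is a Hochschild--Serre spectral sequence
\[
\big(H^*(\fv;H^*(\bar\fn))\otimes\CC_\chi\big)^\ft\Longrightarrow H^*(\fg(\fb,\fh),\ft;\CC_\chi).
\]
We use Kostant's theorem \cite{kostant}: if $V$ is the irreducible $\fl$-module of highest weight $\lambda$, then $H^i(\fv;V)$ has the $\ft$-weights $w(\lambda+\rho)-\rho$, each once, where $w$ runs over the elements of length $i$ in the Weyl group of $\fl$. So a constituent $V$ of $H^*(\bar\fn)$ contributes only if $w(\lambda+\rho)=\rho-\chi$ for some $w$.

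For $\chi=0$ this forces $w=1$ and $\lambda=0$, which proves part 1. If $\rho-\chi$ is $\fq$-singular it is impossible, and then $H^*(\fg(\fb,\fh),\ft;\CC_\chi)=0$.

For part 2, the kernel $\fa$ of $\fg(\fb,\fh')\to\fg(\fb,\fh)$ is isomorphic to $\fh/\fh'$. It is abelian because $2k\ge k+1$. For $i>0$, the module $\bigwedge^i\fa^*$ has a filtration with quotients $\CC_{-\gamma}$, where $\gamma$ is as in the statement. So $H^*(\fg(\fb,\fh),\ft;\bigwedge^i\fa^*)=0$ for $i>0$, and the Hochschild--Serre spectral sequence for $\fa$ gives part 2.
\end{proof}

Two staircases $\fh'\subset\fh$ of strictly upper triangular matrices are related by a \emph{basic move} if
\begin{itemize}
\item $\fh$ is obtained from $\fh'$ by adding one matrix unit, with root $\beta\in\mathbb Z^n$, and
\item for some $i$, we have $\beta_i-\beta_{i+1}=-1$ and $\fh$ is stable under conjugation by the transposition $(i,i+1)$.
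\end{itemize}
We need the main theorem of Fenn and Sommers \cite{fs}.

\begin{theorem}\label{t-fs}
Two staircases of strictly upper triangular matrices are connected by basic moves if and only if their generic elements have the same Jordan type. In particular, each is connected to the nilradical of a parabolic.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t-main}]
By part 1 of Lemma \ref{l-vanish}, the relative cohomology depends only on $\fh$. We will change $\fh$ into a staircase satisfying \eqref{e-block}, without changing this cohomology, the partition $\pi$, or the intervals $I_a$.

Divide $\{1,\dots,n\}$ into the intervals $I_a$ and the maximal intervals of remaining indices, which we call \emph{gaps}. If $i<j$ lie in different intervals, then $E_{tt}\in\fh$ for some $i\le t\le j$, so $E_{ij}\in\fh$. If $i\ge j$ and $E_{ij}\in\fh$, then $i$ and $j$ lie in the same $I_a$. Thus $\fh$ is block upper triangular for this division and contains everything above the diagonal blocks. Its diagonal block on a gap is strictly upper triangular. Its diagonal block on $I_a$ contains all $E_{ij}$ with $i\le j+1$.

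First we fill in the diagonal blocks $I_a$. Apply part 2 of Lemma \ref{l-vanish}, taking the blocks of $\fq$ to be the $I_a$ and singletons. Choose a nonempty set $S$ of the added matrix units, with sum of roots $\gamma$. Each of them is an $E_{ij}$ with $i>j+1$. Fix an interval $I_a$ containing one of these units.

Form a tournament on $I_a$ in which $j$ beats $i$ for $j<i$, except that $i$ beats $j$ when $E_{ij}\in S$. Up to an additive constant, its score vector is the restriction of $\rho+\gamma$ to $I_a$. Each $j$ still beats $j+1$ and some other game is reversed, so the tournament is not transitive. Hence two scores are equal, and the lemma applies.

Next, we use Theorem \ref{t-fs} to change the diagonal block on each gap into the nilradical of a parabolic. In a basic move, rows $i$ and $i+1$ of the larger staircase have the same shape, and so do columns $i$ and $i+1$. Also, $\rho+\beta$ has equal coordinates in positions $i$ and $i+1$. So part 2 of Lemma \ref{l-vanish} applies, with $\{i,i+1\}$ as the only nontrivial block of $\fq$.

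The first step does not affect the strictly upper triangular part of $\fh$, and the second changes it by basic moves. Hence $\pi$ is unchanged, and so are the $I_a$. The final staircase satisfies \eqref{e-block} for a suitable $\fq$, and Section \ref{s3} completes the proof.
\end{proof}

\section{On centralizers}

\begin{proof}[Proof of Theorem \ref{t-cent}]
Let $W=\CC[z]^n$ and $W'=z^k(\CC[z]^{n_0}\oplus z\CC[z]^{n_1})$, so that $e$ is multiplication by $z$ on $W/W'$. Then
\[
\fg_e=\{X\in M[z]:XW'\subseteq W'\}\big/\{X\in M[z]:XW\subseteq W'\}=\fg(\fq,\fh),
\]
where $\fq$ has blocks of sizes $n_0$ and $n_1$, and $\fh$ consists of the matrices whose last $n_1$ rows are zero.

Here $\fl=\gl_{n_0}\oplus\gl_{n_1}$, which gives the generators of weight $0$. We have $m=n_0$ and $R=\CC$, and \eqref{e-pi} gives $\mu_l=\max(0,l-n_0)$. Hence $kl+\mu_l=\sigma_l$. The difference $\sigma_{l+1}-\sigma_l$ is $k$ for $l<n_0$ and $k+1$ otherwise. So the generators of $\Lambda$ are those listed in part 2.
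\end{proof}

Ignoring weights, Theorem \ref{t-hanlon} says that $\gl_n[z]/z^k$ has the same cohomology as $\gl_n^{\oplus k}$, which degenerates to it. Hanlon \cite{hanlon90} called this property M. Counting generators by degree extends it to our centralizers.

\begin{cor}
In the setting of Theorem \ref{t-cent}, $H^*(\fg_e)\cong H^*(\gl_n^{\oplus k}\oplus\gl_{n_1})$ as graded algebras. That is, $\fg_e$ has the cohomology of the centralizer of a diagonalizable matrix whose eigenvalue multiplicities are conjugate to the Jordan type of $e$.
\end{cor}

Some restriction on the Jordan type is necessary. For blocks of sizes $2$ and $4$, the reductive part of $\fg_e$ is a torus of rank two. The Euler characteristic of the relative cohomology is
\[
(1-q)^2(1-q^2)(1-q^3)\,\CT_x(1-x)(1-qx)(1-q^2/x)(1-q^3/x).
\]
The constant term equals $1+q^2+2q^3+q^4+q^6$. This polynomial has degree $6$, takes the value $6$ at $q=1$, and does not vanish at a primitive cube root of unity. It is therefore not a product of cyclotomic polynomials. So the Euler characteristic is not a product of factors $1-q^w$, and $H^*(\fg_e)$ is not an exterior algebra on generators of odd degree.

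\section{Appendix: Consequences for constant terms}

Write $(u;q)_k=(1-u)(1-uq)\cdots(1-uq^{k-1})$. Taking Euler characteristics in Theorem \ref{t-main} gives a product formula for every Ferrers board.

\begin{cor}\label{c-ct}
Let $D=\{(i,j):E_{ij}\notin\fh\}$ be the board of a staircase $\fh$, and let $k\ge1$. Then
\begin{multline*}
\CT_x\prod_{i<j}\Big(\frac{x_i}{x_j};q\Big)_{\!k}\Big(\frac{qx_j}{x_i};q\Big)_{\!k-1}
\prod_{(i,j)\in D}\Big(1-\frac{q^kx_i}{x_j}\Big)\\
=\frac{\prod_{l=0}^{n-1}(q^{kl+\mu_l+1};q)_k}{(q;q)_{k-1}^{\,n}\prod_{a=1}^r(q^k;q^k)_{m_a}} .
\end{multline*}
\end{cor}

\begin{proof}
The nilpotent ideal of $\fg(\fb,\fh)$ has a basis consisting of the $E_{ij}$ with $i<j$, all $z^tE_{ij}$ with $0<t<k$, and the $z^kE_{ij}$ with $(i,j)\in D$. So the Euler characteristic of the relative cochain complex is $(q;q)_{k-1}^n$ times the left side.

The ring $R$ has Euler characteristic $(q^k;q^k)_m/\prod_a(q^k;q^k)_{m_a}$. The algebra $\Lambda$ has Euler characteristic $\prod_l(q^{kl+\mu_l+1};q)_k/(q^k;q^k)_m$. Multiplying these gives the formula.
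\end{proof}

To recover Theorem \ref{t-forrester}, let $D$ consist of the last $n_1$ rows, divide by the factor $(1-q^k)^{n_1}$ coming from the diagonal of $D$, and let $q\to1$. The product in \eqref{e-forrester} has one further factor $1-x_j/x_i$ for each pair $i<j$ in the same group of variables. By Weyl's integration formula, these factors multiply the constant term by $n_0!\,n_1!$, and the result is \eqref{e-forrester}. In the same way, a staircase satisfying \eqref{e-block} with one full block and several empty blocks gives the multi-component Baker--Forrester constant term \cite{bf,zhou} at $a=b=0$.

\end{document}
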